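\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conv}{Conventions}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mx}{\mathcal{X}}
\newcommand{\dvr}{\mathcal{O}}
\newcommand{\BA}{\mathbf{A}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\Gm}{\mathbf{G}_{m}}
\newcommand{\bchi}{\overline{\chi}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\R}[1]{$(\mathrm{R}_{#1})$}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\trop}{trop}
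\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Euler characteristic and characteristic cycle\\ from Swan conductors along arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Assuming that log resolutions exist in characteristic $p$, we express the Euler characteristic of a smooth \'etale sheaf as an integral of classical Swan conductors over the arcs going to infinity. The dimension, the rank and the ramification are arbitrary. The integrals over the arcs of given contact order form a Dirichlet series. We prove that it is $\zeta(s-1)$ times a Dirichlet polynomial, and we recover the Euler characteristic from values at $s=0$. A formula for the multiplicities of the characteristic cycle follows.
\end{abstract}

\section*{Introduction}

On a curve in characteristic $p>0$, the Grothendieck--Ogg--Shafarevich formula gives the Euler characteristic of a smooth sheaf in terms of its rank and its Swan conductors at infinity. Deligne (\cite{de}) proposed in 1976 to approach higher dimension by restricting the sheaf to curves, and by studying the Swan conductor of the restriction as a function on spaces of jets. For surfaces without fierce ramification, this led to the formula of Deligne and Laumon (\cite{la}).

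Later formulas use other invariants. Kato (\cite{ka}) uses the refined Swan conductor of a clean sheaf of rank $1$, and Kato--Saito (\cite{ks}) use intersection theory on alterations of a Galois covering. Saito's index formula (\cite{sa}) uses the characteristic cycle, which is supported on Beilinson's singular support (\cite{be}) and is characterized by vanishing cycles. Yatagawa (\cite{ya}) computes this cycle by ramification theory in codimension $2$, for clean sheaves of rank $1$. For arbitrary sheaves, Saito--Yatagawa (\cite{sy}) and H.~Kato (\cite{hk}) have shown that the conductors along curves \emph{determine} the Euler characteristic and the characteristic cycle. Their theorems compare two sheaves and do not give a formula. The purpose of this article is to give one.

Let $U$ be a smooth variety over an algebraically closed field $k$ of characteristic $p$, and let $\mf$ be a smooth sheaf on $U$. Choose a projective compactification $X$ of $U$ and a closed subscheme $D\subset X$ with support $X-U$. An arc $\gamma\colon\Spec k((t))\to U$ has an order of contact $\ord_{D}\gamma$ with $D$, and $\gamma^{*}\mf$ has a classical Swan conductor. For $m\ge 1$, let $\mathcal{L}_{m,r}$ be the set of jets, of a sufficiently large order, of the arcs with $\ord_{D}\gamma=m$ and $\sw(\gamma^{*}\mf)=r$. It is constructible, and $\Gm$ acts on it by rescaling $t$. We consider the finite sum
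\[
J_{m}(\mf)=\sum_{r\ge 0}r\cdot\chi_{c}(\mathcal{L}_{m,r}/\Gm).
\]
We write $\psi^{p}$ for the $p$-th Adams operation, so that $\psi^{p}\mf=\mf^{\otimes p}$ in rank $1$. We use resolution of singularities in the following form.

\begin{itemize}
\item[\R{n}] For every integral projective variety $X$ over $k$ of dimension $\le n$ and every dense open subset $U\subset X$, there exist a proper birational morphism $f\colon X'\to X$ with $X'$ smooth and a divisor $E\subset X'$ with simple normal crossings such that $f$ maps $X'-E$ isomorphically onto an open subset of $U$.
\end{itemize}

\begin{thm}[{Theorem \ref{thmmain}}]
\label{thmintro}
Assume \R{n} for all $n$. Then there is a Dirichlet polynomial $B(\mf,s)$ with integer coefficients such that
\[
\sum_{m\ge 1}J_{m}(\mf)\,m^{-s}=\zeta(s-1)\,B(\mf,s),
\]
and we have
\begin{equation}
\label{eqintro}
\chi_{c}(U,\mf)=\rk\mf\cdot\chi_{c}(U)+\frac{B(\mf,0)-p\,B(\psi^{p}\mf,0)}{p-1}.
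\end{equation}
\end{thm}

\noindent
No cleanliness or non-degeneracy is imposed, on $X$ or on any modification of $X$. The formula is a finite one: for every sufficiently divisible integer $M$, M\"obius inversion gives
\[
B(\mf,0)=\sum_{m\mid M}J_{m}(\mf)\prod_{l\mid (M/m)}(1-l),
\]
where $l$ runs through primes. Since Euler characteristics are additive, the theorem applies stratum by stratum to any constructible sheaf on any variety. Together with the Milnor formula, it also computes the characteristic cycle:

\begin{cor}[{Corollary \ref{corcc}, Remark \ref{remcc}}]
Assume \R{n} for all $n$. Suppose that $X$ is smooth, and let $j\colon U\to X$ be the open immersion. Then the multiplicities of $CC(j_{!}\mf)$ are given by the formula (\ref{eqcc}), in terms of Swan conductors along arcs of two Artin--Schreier twists of $\mf$ and of their images under $\psi^{p}$.
\end{cor}

These results are conditional, and we have not been able to remove the hypothesis. The statement \R{3} is a theorem (\cite{cp}). Perry and Schreieder (\cite{ps}) sketch a proof of resolution when $p$ is large with respect to the dimension, and they report that a formalized proof in every positive characteristic has been released. We have not verified that these works give the normal crossings condition in \R{n}, and we do not use them. If $\dim U=d$ and $\mf$ has monodromy group $G$, our proof uses \R{d+|G|-1}. For a sheaf of rank $1$ whose $p$-part has order $p$, it uses only \R{d+1}, so this case is unconditional on surfaces.

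The proof has three steps. First, we define a regularized integral $c(U,\varphi)$ for suitable functions $\varphi$ on arcs. For the order of contact with a boundary subscheme it exists by \R{n}, and for the order of an invertible function it vanishes. This product formula replaces the fact that a principal divisor on a curve has degree $0$. Second, we reduce to the direct image of the constant sheaf by a finite \'etale morphism $\pi\colon W\to U$. Gram--Schmidt orthogonalization expresses its Swan conductor through minima of orders on the affine cells of the bundle of lines in $\pi_{*}\dvr_{W}$. Third, we decompose the same bundle into twisted tori, and pass from one decomposition to the other by the product formula. On a twisted torus only the orbits of cocharacters contribute, and their contribution is computed by \'etale cohomology. The Adams operation comes out of this last computation.

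The first step is an application of the motivic integration of Kontsevich and Denef--Loeser (\cite{dl1}), and is close to the description of Lefschetz numbers of the monodromy by arcs in \cite{dl2}. The dependence of wild ramification on a finite jet is studied by Zhukov (\cite{zh}). The relation between conductors of permutation representations and lattices, and the constructibility of such invariants, appear in the wild McKay correspondence (\cite{wy}, \cite{ty}).

Section \ref{secint} constructs the regularized integral. In Section \ref{secfib} we compute it on affine spaces and on tori over $U$. Section \ref{secsw} concerns Swan conductors. We prove Theorem \ref{thmintro} and its corollary in Section \ref{secmain}.

\begin{conv}
The field $k$ is algebraically closed of characteristic $p>0$. A variety is a reduced quasi-projective scheme over $k$, and smooth varieties are equidimensional. Sheaves have coefficients in a finite field of characteristic $\ell\neq p$, which we enlarge when necessary. We put $\dvr=k[[t]]$ and $K=k((t))$. The valuation $\ord$ of $K$ is extended to an algebraic closure, and the order of a vector is the minimum of the orders of its coordinates.

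The letter $U$ denotes a smooth variety. A compactification $X$ of $U$ is a projective variety containing $U$ as a dense open subset, so that $U(K)\subset X(\dvr)$. For a closed subscheme $Z\subset X$ and $\gamma\in X(\dvr)$, we write $\ord_{Z}\gamma$ for the length of $\gamma^{-1}(Z)$. The letter $D$ denotes a closed subscheme with support $X-U$. A \emph{stratification} of a variety is a partition into smooth locally closed subvarieties $Z_{1},\ldots,Z_{r}$ such that every union $Z_{1}\cup\cdots\cup Z_{i}$ is closed.
\end{conv}

\tableofcontents

\section{Integration on arc spaces}
\label{secint}

We define the integral $c(U,\varphi)$ in Definition \ref{defsum} and prove its two basic properties, Lemma \ref{lemadd} and Proposition \ref{propprod}. In characteristic $p$, integration with respect to the Euler characteristic does not satisfy Fubini's theorem. We therefore integrate along fibers only when they are affine spaces or torus orbits.

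\subsection{Admissible subsets}

Let $P(C)\in\BZ[q^{1/2}]$ be the virtual Poincar\'e polynomial of a constructible set $C$, defined by the weights on $H^{*}_{c}(-,\BQ_{\ell})$ (\cite[Chapter 2]{cns}). It is additive and multiplicative, we have $P(\BA^{1})=q$, and its value at $q^{1/2}=1$ is $\chi_{c}(C)$.

Let a torus $S$ act on a variety, with finite stabilizers on a stable constructible subset $C$. By the generic slice theorem (\cite[Proposition 4.10]{th}), the set $C$ is a finite disjoint union of stable subvarieties $C_{i}\times S/\mu_{i}$ with $\mu_{i}$ finite. Hence $P(C)=(q-1)^{\dim S}\sum_{i}P(C_{i})$. For $S=\Gm$, we put
\[
\bchi(C)=\chi_{c}(C/\Gm)=\sum_{i}\chi_{c}(C_{i})=\left.\frac{P(C)}{q-1}\right|_{q^{1/2}=1}.
\]

\begin{lem}
\label{lemcone}
Let $C$ be a stable constructible subset without fixed points of a variety $M$ with an action of $\Gm$.
\begin{enumerate}
\item If a torus of dimension $2$ acts on $M$, preserving $C$ and with finite stabilizers on $C$, then $\bchi(C)=0$.
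\item Let $f\colon M\to M'$ be an equivariant morphism such that $f(C)$ has no fixed point. Suppose that $C\cap f^{-1}(y)$ is a subvariety isomorphic to an affine space for every closed point $y\in f(C)$. Then $\bchi(C)=\bchi(f(C))$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The polynomial $P(C)$ is divisible by $(q-1)^{2}$.

(2) The locus where the fibers have a given dimension $e$ is stable and constructible, so we may assume that $e$ is constant. Over the strata of a suitable partition of $f(C)$, the set $C$ is a flat variety. There $R^{i}f_{!}\BQ_{\ell}$ vanishes for $i\ne 2e$, and the trace map identifies $R^{2e}f_{!}\BQ_{\ell}$ with $\BQ_{\ell}(-e)$. Thus $P(C)=q^{e}P(f(C))$.
\end{proof}

We say that $A\subset U(K)$ is \emph{bounded} if $\ord_{D}$ is bounded on $A$. By the Nullstellensatz, this does not depend on $X$ and $D$. For $U$ affine, it means that every regular function has poles of bounded order on $A$.

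\begin{defn}
\label{defadm}
\begin{enumerate}
\item A \emph{model} of $U$ is a reduced quasi-projective $k[t]$-scheme $\mx$ containing $U\times\Spec k[t^{\pm1}]$ as a dense open subscheme, such that the action of $\Gm$ rescaling $t$ extends to $\mx$. We write $\mx_{n}$ for the variety whose points are $\mx(\dvr/t^{n})$, and $\pi_{n}\colon\mx(\dvr)\to\mx_{n}$ for the truncation.
\item A subset $A\subset U(K)$ is \emph{admissible} if it is bounded, stable under $\Gm$, disjoint from $U(\dvr)$, and of the form $\pi_{n}^{-1}(C)$ for a model $\mx$ and a constructible subset $C\subset\mx_{n}$. We then say that $A$ has \emph{level} $n$ in $\mx$.
\end{enumerate}
\end{defn}

A compactification $X$ gives the model $X\times\BA^{1}$. If $U\subset\BA^{N}$ is closed, the coordinates $t^{b}x_{1},\ldots,t^{b}x_{N}$ give a model whose truncation is the reduction of $t^{-b}\dvr^{N}$ modulo $t^{n-b}$. Two models are dominated by the closure of the diagonal in their product, which contains their common arcs. For $A$ admissible, the sets $\pi_{n}(A)$ are constructible by Greenberg's theorem (\cite{gr}).

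We recall a uniform form of Hensel's lemma. Fix a bounded set of arcs contained in $\mx(\dvr)$, and cover $\mx$ by finitely many affine open subschemes embedded in $\BA^{N}_{k[t]}$. For an arc $x$ of the bounded set, let $T_{x}\subset K^{N}$ be the tangent space of $U$ at $x$. Since $U$ is smooth, the Nullstellensatz shows that, where a function of bounded order at $x$ is invertible, $U$ is defined by $N-\dim U$ equations having a maximal Jacobian minor of bounded order at $x$. The implicit function theorem then gives a constant $c$ such that the following hold for all large $n$, uniformly in $x$.
\begin{itemize}
\item[(H1)] The set of $y\in\mx(\dvr)$ with $y\equiv x\bmod t^{n}$ and the set $x+(T_{x}\cap t^{n}\dvr^{N})$ have the same image modulo $t^{2n-c}$.
\item[(H2)] Let $g\colon\mx\to\mathcal{Y}$ be a morphism of models extending a finite \'etale morphism. Every $z\in\mathcal{Y}(\dvr)$ with $z\equiv g(x)\bmod t^{n}$ equals $g(y)$ for some $y\equiv x\bmod t^{n-c}$.
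\item[(H3)] Let $\mx=X\times\BA^{1}$, and let $Y\subset U$ be a smooth closed subvariety with closure $\overline{Y}\subset X$. If $\ord_{\overline{Y}}x\ge n$, then $x$ is congruent modulo $t^{n-c}$ to a point of $Y(K)$.
\end{itemize}
The constant depends on $g$ in (H2) and on $Y$ in (H3).

\begin{prop}
\label{propmeasure}
Let $A\subset U(K)$ be admissible.
\begin{enumerate}
\item The set $A$ has finite level in every model $\mx$ with $A\subset\mx(\dvr)$. The integer $\bchi(A)=\bchi(\pi_{n}(A))$ is defined for large $n$, and depends neither on $n$ nor on $\mx$.
\item If a finite \'etale morphism $g\colon U\to U'$ is injective on $A$, then $g(A)$ is admissible and $\bchi(g(A))=\bchi(A)$.
\item Let $Y\subset U$ be a smooth closed subvariety, and put $A^{(n)}=\{x\in A\mid\ord_{\overline{Y}}x\ge n\}$. Then $\bchi(A^{(n)})=\bchi(A\cap Y(K))$ for large $n$, where the right-hand side is computed on $Y$.
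\end{enumerate}
\end{prop}

\begin{proof}
(1), (2) Suppose that $A$ has level $n$ in $\mx$. By (H1), the fibers of $\pi_{n+1}(A)\to\pi_{n}(A)$ are affine spaces, once $n$ exceeds a constant depending only on the bound for $A$.

Let $g\colon\mx\to\mathcal{Y}$ be a morphism of models extending a morphism as in (2). By (H2), we have $g(A)=\pi_{n}^{-1}(g(\pi_{n}(A)))$ for large $n$, so $g(A)$ is admissible. Let $x\in A$. By (H2) and the injectivity of $g$, the points $y\in A$ with $g(y)\equiv g(x)\bmod t^{n}$ are exactly the points of $\mx(\dvr)$ that satisfy this congruence and $y\equiv x\bmod t^{n-c}$. By (H1) and Taylor's formula, their image in $\mx_{n}$ is the image of
\[
x+\{v\in T_{x}\cap t^{n-c}\dvr^{N}\mid dg(v)\equiv 0\bmod t^{n}\}.
\]
Hence the fibers of $\pi_{n}(A)\to\pi_{n}(g(A))$ are affine spaces.

We apply this to the identity of $U$ and to a model dominating two given ones. It follows that $A$ has finite level in every model containing it. In $X\times\BA^{1}$, a fixed jet is constant, so $\pi_{n}(A)$ has no fixed point when $n>\max_{A}\ord_{D}$. The same holds for large $n$ in any model, since a congruence modulo $t^{n}$ there implies a congruence modulo $t^{n-c}$ in $X\times\BA^{1}$. Both assertions now follow from Lemma \ref{lemcone} (2).

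(3) For large $n$, the set $A^{(n)}$ has level $n$ in $X\times\BA^{1}$, and $\bchi(A^{(n)})=\bchi(\pi_{n}(A^{(n)}))$ by the first paragraph. By (H3), we have $\pi_{n-c}(A^{(n)})=\pi_{n-c}(A\cap Y(K))$. By (H1), the fiber of $\pi_{n}(A^{(n)})$ over the class of $x\in A\cap Y(K)$ is the image of
\[
x+\{v\in T_{x}\cap t^{n-c}\dvr^{N}\mid dh(v)\equiv 0\bmod t^{n}\text{ for all equations $h$ of $\overline{Y}$}\}.
\]
We conclude by Lemma \ref{lemcone} (2).
\end{proof}

\subsection{Summable functions}

A function $\varphi\colon U(K)\to\BQ$ is \emph{admissible} if it vanishes on $U(\dvr)$ and if, on each admissible subset $A$, it takes finitely many values and has admissible fibers. We then put
\[
\int_{A}\varphi=\sum_{r\in\BQ}r\cdot\bchi(A\cap\varphi^{-1}(r)).
\]

An \emph{order function} on $U$ is a $\BQ$-linear combination of functions $\ord_{Z}$, where $Z$ is a closed subscheme of a compactification and $Z\cap U=\emptyset$. Order functions are admissible and are stable under pull-back. If $f_{1},\ldots,f_{r}$ are regular functions on $U$ without common zero, then $\min_{i}\ord f_{i}$ is an order function, as one sees on a compactification where every $f_{i}$ extends to a morphism to $\BP^{1}$.

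\begin{defn}
\label{defsum}
\begin{enumerate}
\item A \emph{grading} of $U$ is a map $\nu\colon U(K)\to\BZ^{r}$ whose components are order functions, whose fibers are bounded, and such that $\nu^{-1}(0)=U(\dvr)$. For example, $\ord_{D}$ is a grading.
\item For an admissible function $\varphi$ and a grading $\nu$, we define numbers $J_{a}$ and $\beta_{a}$ for $a\in\BZ^{r}-\{0\}$ by
\begin{equation}
\label{eqbeta}
J_{a}=\int_{\nu=a}\varphi=\sum_{e\mid a}e\,\beta_{a/e},
\end{equation}
where $e$ runs through the positive integers dividing $a$.
\item We say that $\varphi$ is \emph{summable} if, for every grading, only finitely many $\beta_{a}$ are non-zero. We then put $c(U,\varphi)=\sum_{a}\beta_{a}$.
\end{enumerate}
\end{defn}

\begin{rem}
\label{rempush}
Let $(J_{(a,b)})$ and $(\beta_{(a,b)})$ be families related by (\ref{eqbeta}), the second one with finite support. Then the families $\sum_{b}J_{(a,b)}$ and $\sum_{b}\beta_{(a,b)}$, indexed by $a\neq 0$, are again related by (\ref{eqbeta}). Applying this to the grading $(\nu,\nu')$ formed from two gradings, we see that $c(U,\varphi)$ is independent of the grading. It is linear in $\varphi$.
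\end{rem}

\begin{lem}
\label{lemadd}
Let $\varphi$ be an admissible function on $U$, and let $Z_{1},\ldots,Z_{r}$ be a stratification of $U$. If $\varphi$ is summable on each $Z_{i}$, then it is summable on $U$, and $c(U,\varphi)=\sum_{i}c(Z_{i},\varphi)$.
\end{lem}

\begin{proof}
By induction, it suffices to treat a smooth closed subvariety $Y$ and its complement. We may assume that $Y$ is nowhere dense. Let $\nu$ be a grading of $U$. Then $\nu$ is a grading of $Y$, and $(\nu,\ord_{\overline{Y}})$ is a grading of $U-Y$. By Proposition \ref{propmeasure} (3), for each $a\ne 0$ and for large $n$ we have
\[
J_{a}^{U}=J_{a}^{Y}+\sum_{b<n}J^{U-Y}_{(a,b)}.
\]
Hence $\beta^{U}_{a}=\beta^{Y}_{a}+\sum_{b}\beta^{U-Y}_{(a,b)}$ by Remark \ref{rempush}. The remaining numbers $\beta^{U-Y}_{(0,b)}$ vanish, because $\varphi$ vanishes on $U(\dvr)$.
\end{proof}

\subsection{Product formula}

The following proposition is the only place where we use resolution of singularities.

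\begin{prop}
\label{propprod}
Assume \R{d} for $d=\dim U$.
\begin{enumerate}
\item Every order function $\phi$ on $U$ is summable.
\item If $g$ is an invertible function on $U$, then $c(U,\ord g)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $U$ is connected.

(1) Let $\nu$ be a grading. Choose a compactification $X$ on which $D$ and the subschemes defining $\nu$ and $\phi$ are Cartier divisors. Applying \R{d} to the Nash blow-up of $X$ and to $U$, we obtain $f\colon X'\to X$ and $E=\bigcup_{i\in I}E_{i}$. The Jacobian ideal of $f$ is invertible, and defines a divisor $\sum(\kappa_{i}-1)E_{i}$ with $\kappa_{i}\ge 1$. On $X'$ we have $\nu=\sum\nu_{i}\ord_{E_{i}}$ and $\phi=\sum\phi_{i}\ord_{E_{i}}$.

Let $I'\subset I$ index the components of $f^{-1}(D)$, and put $I''=I-I'$. Then $\nu_{i}\ne 0$ for $i\in I'$, while $\nu_{i}=0$ and $\phi_{i}=0$ for $i\in I''$. For $S\subset I$, put $E_{S}=\bigcap_{i\in S}E_{i}$ and $E_{S}^{\circ}=E_{S}-\bigcup_{i\notin S}E_{i}$.

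Let $A=\{\nu=a,\ \phi=r\}$ with $a\neq 0$. The change of variables formula for the birational morphism $f$ (\cite{dl1}; in any characteristic, \cite[Th\'eor\`eme 8.0.5]{seb}, \cite[Chapter 6]{cns}) states that, for large $n$,
\[
P(\pi_{n}(A))\,q^{-(n-1)d}=\sum_{(n_{i})}P(E_{S}^{\circ})\,(q-1)^{|S|}\,q^{-\sum\kappa_{i}n_{i}}
\]
in $\BZ((q^{-1/2}))$. Here $(n_{i})\in\BZ_{\ge0}^{I}$ satisfies $\sum n_{i}\nu_{i}=a$ and $\sum n_{i}\phi_{i}=r$, and $S=\{i\mid n_{i}>0\}$.

As $A$ is bounded, only finitely many $(n_{i})_{i\in I'}$ contribute, and $S\cap I'\neq\emptyset$. For $j\in S\cap I''$, summation over $n_{j}$ produces the factor $(q-1)/(q^{\kappa_{j}}-1)$. We thus have an identity of rational functions. We divide it by $q-1$ and evaluate at $q^{1/2}=1$. Only the terms with $|S\cap I'|=1$ survive, and we obtain
\[
J_{a}=\sum_{i\in I'}\ \sum_{e\ge 1,\ e\nu_{i}=a}e\,\phi_{i}\,w_{i},
\qquad
w_{i}=\sum_{S\subset I''}\frac{\chi_{c}(E^{\circ}_{S\cup\{i\}})}{\prod_{j\in S}\kappa_{j}}.
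\]
Hence $\beta_{a}=\sum_{\nu_{i}=a}\phi_{i}w_{i}$. Therefore $\phi$ is summable, and $c(U,\phi)=\sum_{i\in I'}\phi_{i}w_{i}$.

(2) Let $\phi=\ord g$. It suffices to prove $\sum_{i\in I'}\phi_{i}\chi_{c}(E^{\circ}_{S\cup\{i\}})=0$ for each $S\subset I''$. We may assume that $n=\dim E_{S}\geq 1$. Let $\mathcal{T}$ be the logarithmic tangent bundle of $E_{S}$ along the divisors $\Delta_{i}=E_{i}\cap E_{S}$ for $i\notin S$. Its restriction to $\Delta_{i}$ is an extension of the logarithmic tangent bundle of $\Delta_{i}$ by a trivial line bundle. The logarithmic Gauss--Bonnet formula therefore gives
\[
\deg(c_{n-1}(\mathcal{T})\cap[\Delta_{i}])=\chi_{c}(E^{\circ}_{S\cup\{i\}}).
\]
The divisor $\sum_{i\in I'}\phi_{i}\Delta_{i}$ is the divisor of the rational function $g|_{E_{S}}$, so its intersection with $c_{n-1}(\mathcal{T})$ has degree $0$.
\end{proof}

\section{Integration along fibers}
\label{secfib}

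We compute the integral of an order function on two kinds of varieties over $U$. In this section $U$ is affine.

\subsection{Affine spaces}

\begin{prop}
\label{propaff}
Let $Z=U\times\BA^{r}$, and let $\phi$ be an order function on $Z$ satisfying the following conditions.
\begin{itemize}
\item[(a)] For $\gamma\in U(K)$ and $b\in\BQ$, the set $\{x\in K^{r}\mid\phi(\gamma,x)\le b\}$ is empty or a coset of an $\dvr$-submodule.
\item[(b)] For $A\subset U(K)$ bounded and $b\in\BQ$, the set $A_{b}=\{(\gamma,x)\mid\gamma\in A,\ \phi(\gamma,x)\le b\}$ is bounded.
\item[(c)] There is $w>0$ such that $\phi(\gamma,x)=w\max(0,-\ord x)$ for $\gamma\in U(\dvr)$.
\end{itemize}
Then $\varphi(\gamma)=\min_{x}\phi(\gamma,x)$ is an admissible function on $U$. If \R{\dim Z} holds, then $\varphi$ is summable and
\[
c(U,\varphi)=c(Z,\phi)-wr\,\chi_{c}(U).
\]
\end{prop}

\begin{proof}
Choose $M\ge 1$ such that $M\phi$ has integer values. The minimum exists by (b), and it vanishes on $U(\dvr)$ by (c).

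Let $A\subset U(K)$ be admissible. Then $A_{b}$ is admissible. It has finite level in the model $X\times\Spec k[t,t^{e}x_{1},\ldots,t^{e}x_{r}]$ for large $e$. Hence its projection $A\cap\{\varphi\le b\}$ is admissible. For large $n$, the fiber of $\pi_{n}(A_{b})$ over $\pi_{n}(\gamma)$ is the truncation of the set in (a), which is an affine space. By Lemma \ref{lemcone} (2), we have
\begin{equation}
\label{eqsublevel}
\bchi(A_{b})=\bchi(A\cap\{\varphi\le b\}).
\end{equation}
On $A$, the function $\varphi$ is bounded above by $\phi(\gamma,0)$, and is bounded below by (b). Thus $\varphi$ is admissible.

Let $\nu$ be a grading of $U$. By (b) and (c), the pair $(\nu,M\phi)$ is a grading of $Z$. By (\ref{eqsublevel}), we have $J_{a}(\varphi)=\sum_{b}J_{(a,b)}(\phi)$ for $a\neq0$. By Proposition \ref{propprod} (1) and Remark \ref{rempush}, the function $\varphi$ is summable, and
\[
c(Z,\phi)=c(U,\varphi)+\sum_{b}\beta_{(0,b)}(\phi).
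\]
For $e\geq1$, the set of $(\gamma,x)$ with $\gamma\in U(\dvr)$ and $\ord x=-e$ has $\bchi=\chi_{c}(U\times\BP^{r-1})=r\chi_{c}(U)$. By (c), the number $\beta_{(0,b)}$ therefore equals $wr\chi_{c}(U)$ for $b=Mw$, and vanishes otherwise.
\end{proof}

\subsection{Tori}

Let $G$ be a finite group and $V\to U$ a $G$-torsor. For $\sigma\in G$, we put
\begin{equation}
\label{eqtau}
\tau(\sigma)=\sum_{i}(-1)^{i}\Tr(\sigma;H^{i}_{c}(V,\BQ_{\ell})).
\end{equation}
Let $\Gamma$ be a lattice with an action of $G$, and let $T=(V\times(\Gamma\otimes\Gm))/G$. A point $x\in T(K)$ lifts to a point $(y,z)$ of $V\times(\Gamma\otimes\Gm)$ over a separable closure of $K$. We put $\trop x=\ord z\in|G|^{-1}\Gamma$, which is well defined up to the action of $G$.

\begin{prop}
\label{proptorus}
Assume \R{\dim T}. Let $\Phi\colon\Gamma_{\mathbf{R}}\to\mathbf{R}$ be continuous, $G$-invariant, positively homogeneous of degree $1$, and positive outside $0$. Suppose that $\phi=\Phi\circ\trop$ is an order function on $T$. Then
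\[
c(T,\phi)=\frac{1}{|G|}\sum_{\sigma}\tau(\sigma)\sum_{\lambda}\Phi(\lambda)\det(1-\sigma;\Gamma/\BZ\lambda),
\]
where $\sigma$ runs through the elements such that $\Gamma^{\sigma}$ has rank $1$, and $\lambda$ runs through the two generators of $\Gamma^{\sigma}$.
\end{prop}

\begin{proof}
We use the grading $(\nu,M\phi)$ of $T$, where $\nu$ is the pull-back of $\ord_{D}$ and $M$ is sufficiently divisible. Let $\lambda\in\Gamma$ be primitive, with stabilizer $H\subset G$, and put $T_{H}=(V\times(\Gamma\otimes\Gm))/H$. For $m\ge0$ and $e\in\BQ_{>0}$, let
\[
A=\{x\in T_{H}(K)\mid\nu(x)=m,\ \trop x=e\lambda\}.
\]
This set is admissible. Indeed, the second condition says that $\min_{h\in H}\ord\xi(hz)=e\langle\xi,\lambda\rangle$ when $\pm\xi$ runs through a basis of the characters, and each of these minima is an order function, expressed by the elementary symmetric functions of the $\xi(hz)$.

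The finite \'etale morphism $T_{H}\to T$ maps $A$ bijectively onto the set of $x\in T(K)$ with $\nu(x)=m$ and $\trop x\in G\cdot e\lambda$. Indeed, the lifts $(y,z)$ of such a point with $\ord z=e\lambda$ form one $H$-orbit, and this orbit is stable under the Galois group of $K$. By Proposition \ref{propmeasure} (2), it suffices to compute $\bchi(A)$. The cocharacter $\lambda$ defines a free action of $\Gm$ on $T_{H}$ over $U$. This action preserves $A$ and commutes with the rescaling of $t$.

Suppose that $m>0$. Embed $T_{H}$ in an affine space by eigenfunctions of $\lambda$, among which are coordinates of $U$. At each point of $A$, a coordinate of $U$ has a pole. The coordinates of non-zero weight have no common zero, so one of them has order less than a constant depending only on $A$. Hence every sufficiently long truncation of a point of $A$ has two non-zero coefficients whose weights for the two actions are $(i,0)$ and $(i',w)$, with $i\neq0$ and $w\ne0$. Thus $\Gm^{2}$ acts with finite stabilizers, and $\bchi(A)=0$ by Lemma \ref{lemcone} (1).

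Suppose that $m=0$. Since points of $U(\dvr)$ lift to $V(\dvr)$, the set $A$ is empty unless $e$ is an integer, in which case $A=\lambda(t^{e})\cdot T_{H}(\dvr)$. The substitution $x\mapsto\lambda(t^{-e})x$ makes $T_{H}\times\BA^{1}$ a smooth model of $T_{H}$ whose set of $\dvr$-points is $A$. By the K\"unneth formula, we obtain
\[
\bchi(A)=\chi_{c}(T_{H}/\lambda(\Gm))=\frac{1}{|H|}\sum_{\sigma\in H}\tau(\sigma)\det(1-\sigma;\Gamma/\BZ\lambda).
\]

This number is independent of $e$, and $\phi=e\Phi(\lambda)$ on $A$. By (\ref{eqbeta}), the integral $c(T,\phi)$ is the sum of $\Phi(\lambda)\chi_{c}(T_{H}/\lambda(\Gm))$ over the $G$-orbits of primitive elements $\lambda$. The orbit of $\lambda$ has $|G|/|H|$ elements, and the determinant vanishes unless $\Gamma^{\sigma}=\BZ\lambda$. The formula follows.
\end{proof}

\section{Swan conductors along arcs}
\label{secsw}

We express the Swan conductor through functions to which Proposition \ref{propaff} applies. Resolution of singularities is not used in this section.

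\subsection{Local computation}

Let $L=\prod_{j}L_{j}$ be an \'etale $K$-algebra of degree $n$, where the $L_{j}$ are fields. For $x=(x_{j})\in L$, let $e_{i}(x)\in K$ be the $i$-th elementary symmetric function of the $n$ conjugates of $x$. We put
\begin{equation}
\label{eqv}
v(x)=\min_{j}\ord x_{j}=\min_{1\le i\le n}\frac{\ord e_{i}(x)}{i}.
\end{equation}
Let $\sw(L)$ be the Swan conductor of the permutation representation attached to $L$.

\begin{lem}
\label{lemgs}
For every basis $b_{1},\ldots,b_{n}$ of $L$ over $K$, we have
\[
\sw(L)=\ord\disc(b_{1},\ldots,b_{n})-2\sum_{i=1}^{n}\max_{x\in K^{i-1}}v\Big(b_{i}+\sum_{j<i}x_{j}b_{j}\Big).
\]
\end{lem}

\begin{proof}
The maxima exist, since subspaces of $L$ are closed and $v$ is discrete. Replace each $b_{i}$ by an element attaining the maximum. This does not change the discriminant. The new basis is orthogonal, that is, $v(\sum x_{i}b_{i})=\min_{i}v(x_{i}b_{i})$.

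If $b$ is orthogonal and $b'_{i}=\sum_{j}a_{ij}b_{j}$ is another basis, then $\ord a_{ij}\ge v(b'_{i})-v(b_{j})$. Hence $\ord\det(a_{ij})\ge\sum v(b'_{i})-\sum v(b_{j})$. By symmetry, the number $\ord\disc(b)-2\sum v(b_{i})$ is the same for all orthogonal bases.

Each $L_{j}/K$ is totally ramified. The powers $\varpi_{j}^{i}$ of uniformizers, for $0\le i<[L_{j}:K]$, form an orthogonal basis of $L$. For this basis the number is $\sum_{j}(\ord\disc(L_{j}/K)-[L_{j}:K]+1)$. It equals $\sw(L)$ by the conductor--discriminant formula (\cite[VI, \S2]{se1}).
\end{proof}

\subsection{Reduction to permutation sheaves}
\label{ssperm}

Let $V\to U$ be a $G$-torsor. Let $\mf$ be a virtual smooth sheaf on $U$ defined by a virtual representation of $G$, with Brauer character $\rho$. The Brauer character of $\psi^{p}\mf$ is $\sigma\mapsto\rho(\sigma^{p})$. We put
\[
\sw_{\mf}(\gamma)=\sw(\gamma^{*}\mf),\qquad \delta(\mf)=\rk\mf\cdot\chi_{c}(U)-\chi_{c}(U,\mf).
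\]

Let $G_{p}\subset G$ be the set of elements of $p$-power order. The character $\tau$ of (\ref{eqtau}) has integer values and vanishes outside $G_{p}$ (\cite[3.2, 3.3]{dlu}), and we have (\cite{il})
\begin{equation}
\label{eqdelta}
\delta(\mf)=\frac{1}{|G|}\sum_{\sigma\in G_{p}}\tau(\sigma)(\rho(1)-\rho(\sigma)).
\end{equation}
Let $I\subset G$ be the Galois group of a connected component $\Spec K'$ of $\gamma^{*}V$, and let $\varpi$ be a uniformizer of $K'$. By definition (\cite[19.3]{se2}), we have
\begin{equation}
\label{eqsw}
\sw_{\mf}(\gamma)=\frac{1}{|I|}\sum_{1\neq\sigma\in I\cap G_{p}}\ord_{K'}\Big(\frac{\sigma\varpi}{\varpi}-1\Big)(\rho(1)-\rho(\sigma)).
\end{equation}
For a finite $G$-set $\Omega$, let $\mf_{\Omega}$ be the direct image of the constant sheaf by $\pi\colon W=(V\times\Omega)/G\to U$.

\begin{lem}
\label{lemartin}
There exist $G$-sets $\Omega_{i}$ of cardinality $\le|G|$ and $r_{i}\in\BQ$ such that $\sw_{\mf}=\sum r_{i}\sw_{\mf_{\Omega_{i}}}$ and $\delta(\psi^{p^{a}}\mf)=\sum r_{i}\delta(\psi^{p^{a}}\mf_{\Omega_{i}})$ for all $a\ge0$.
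\end{lem}

\begin{proof}
The coefficients of $\rho(1)-\rho(\sigma)$ in (\ref{eqdelta}) and (\ref{eqsw}) are unchanged when $\sigma$ is replaced by $\sigma^{u}$ for $u\in(\BZ/|G|\BZ)^{\times}$. We may therefore replace $\rho(\sigma)$ on $G_{p}$ by the average of the $\rho(\sigma^{u})$, and this averaging commutes with $\psi^{p}$. Extend the average by $0$ outside $G_{p}$. We obtain a class function with rational values that is invariant under $\sigma\mapsto\sigma^{u}$. By Artin's theorem (\cite[13.1]{se2}), it is a $\BQ$-linear combination of the permutation characters of $G/C$ for cyclic subgroups $C$.
\end{proof}

Let $\Omega$ be a $G$-set of cardinality $n$. Suppose that $U$ is affine and that $\mathcal{E}=\pi_{*}\dvr_{W}$ has a basis $b_{1},\ldots,b_{n}$. Its discriminant $\Delta$ is invertible on $U$. On $Z_{i}=U\times\BA^{i-1}$, we put
\begin{equation}
\label{eqphii}
\phi_{i}(\gamma,x)=-v\Big(b_{i}+\sum_{j<i}x_{j}b_{j}\Big),
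\end{equation}
computed in the algebra $\gamma^{*}\mathcal{E}$. By (\ref{eqv}), this is an order function.

The function $\phi_{i}$ satisfies the conditions of Proposition \ref{propaff} with $w=1$. Condition (a) is the ultrametric inequality. Condition (b) holds because the coordinates of $y\in\gamma^{*}\mathcal{E}$ are $\Tr(yb_{j}^{\vee})$, where the dual basis $b_{j}^{\vee}$ is regular on $U$. Condition (c) holds because, for $\gamma\in U(\dvr)$, the $b_{j}$ form a basis of the ring of integers $\dvr^{n}$ of $\gamma^{*}\mathcal{E}$. If we put $\varphi_{i}=\min_{x}\phi_{i}$, then Lemma \ref{lemgs} gives
\begin{equation}
\label{eqswmin}
\sw_{\mf_{\Omega}}=\ord\Delta+2\sum_{i=1}^{n}\varphi_{i}.
\end{equation}

\begin{cor}[{cf.\ \cite{zh}, \cite{ty}}]
\label{coradm}
For every virtual smooth sheaf $\mf$ on a smooth variety $U$, the function $\sw_{\mf}$ is admissible.
\end{cor}

\begin{proof}
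By Lemma \ref{lemartin}, we may assume that $\mf=\mf_{\Omega}$, and we may assume that $U$ is connected. Cover $U$ by finitely many affine open subsets $U_{j}$ on which $\mathcal{E}$ is free. By the Nullstellensatz, a bounded subset of $U(K)$ is covered by the sets $\{\ord_{X-U_{j}}\le m\}$ for large $m$. So we may replace $U$ by $U_{j}$. The assertion then follows from (\ref{eqswmin}) and Proposition \ref{propaff}.
\end{proof}

\section{Computation of Euler characteristic and characteristic cycle}
\label{secmain}

We first treat Artin--Schreier sheaves, for which one auxiliary variable suffices. We then prove the general theorem and apply it to characteristic cycles.

\subsection{Computation for Artin--Schreier sheaves}

\begin{prop}
\label{propas}
Let $d=\dim U$ and assume \R{d+1}, which holds if $d\le2$. Let $\mf$ be a smooth sheaf of rank $1$ whose character has $p$-part of order dividing $p$. Then $\sw_{\mf}$ is summable, and $c(U,\sw_{\mf})=(1-p)\delta(\mf)$.
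\end{prop}

\begin{proof}
By Lemma \ref{lemadd} and Corollary \ref{coradm}, we may assume that $U$ is affine. By (\ref{eqdelta}) and (\ref{eqsw}), we may replace $\mf$ by its $p$-part. It is then defined by a covering $V=\{h=0\}\subset Z=U\times\BA^{1}$, where $h=f-x^{p}+x$ for a regular function $f$ on $U$. By (\ref{eqdelta}), we have $\chi_{c}(V)-p\chi_{c}(U)=(1-p)\delta(\mf)$.

The order function $\phi=\max(0,-\ord h)$ satisfies the conditions of Proposition \ref{propaff} with $w=p$. Indeed, for an integer $b\ge0$, the set in (a) is empty or a coset of $t^{-\lfloor b/p\rfloor}\dvr$. By Artin--Schreier theory, we have $\min_{x}\phi=\sw_{\mf}$. Hence $\sw_{\mf}$ is summable, and it remains to prove $c(Z,\phi)=\chi_{c}(V)$.

Since $\phi$ vanishes on $V$ and $h$ is invertible on $Z-V$, Lemma \ref{lemadd} and Proposition \ref{propprod} (2) give
\[
c(Z,\phi)=c(Z-V,\max(0,\ord h)).
\]
We use the grading $(\nu,\ord h)$, where $\nu$ is the pull-back of $\ord_{D}$. The finite \'etale morphism $V\times(\BA^{1}-\mathbf{F}_{p})\to Z-V$ given by translation of $x$ maps $\{\nu=m\}\times t^{e}\dvr^{\times}$ bijectively onto $\{\nu=m,\ \ord h=e\}$ for each $e\ge1$. By the multiplicativity of $P$, the first set has $\bchi=0$ if $m>0$, and $\bchi=\chi_{c}(V)$ if $m=0$. Thus $\beta_{(0,1)}=\chi_{c}(V)$, and the other $\beta_{a}$ vanish.
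\end{proof}

\begin{exa}
Let $U=\BA^{d}\subset X=\BP^{d}$, let $D$ be the hyperplane at infinity, and let $\mf$ be defined by $y^{p}-y=x_{1}$. Consider arcs with $\ord_{D}\le m$, and write $\sum a_{e}t^{-e}$ for the polar part of $x_{1}$. The Swan conductor is $\le r$ if and only if $\sum_{i}a_{ep^{i}}^{1/p^{i}}=0$ for all $e$ prime to $p$ with $r<e\le m$. These equations define an affine space whose codimension is their number. This number is therefore $\bchi\{\ord_{D}\le m,\ \sw_{\mf}>r\}$.

Summing over $r$, we find $J_{m}(\mf)=m$ if $p\nmid m$, and $J_{m}(\mf)=0$ otherwise. Thus $B(\mf,s)=1-p^{1-s}$, and (\ref{eqintro}) reads $\chi_{c}(\BA^{d},\mf)=1-1=0$.
\end{exa}

\subsection{Computation in general}

\begin{thm}
\label{thmmain}
Let $U$ be a smooth variety of dimension $d$. Let $\mf$ be a virtual smooth sheaf on $U$ defined by a $G$-torsor $V\to U$ and a virtual representation of $G$. Assume \R{d+|G|-1}. Then $\sw_{\mf}$ is summable, and
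\begin{equation}
\label{eqmain}
c(U,\sw_{\mf})=(1-p)\sum_{a\ge0}p^{a}\,\delta(\psi^{p^{a}}\mf).
\end{equation}
Consequently, we have
\begin{equation}
\label{eqindex}
\chi_{c}(U,\mf)=\rk\mf\cdot\chi_{c}(U)+\frac{c(U,\sw_{\mf})-p\,c(U,\sw_{\psi^{p}\mf})}{p-1}.
\end{equation}
\end{thm}

\noindent
The sum in (\ref{eqmain}) is finite by (\ref{eqdelta}). For the grading $\ord_{D}$, the relation (\ref{eqbeta}) says that $\sum J_{m}m^{-s}=\zeta(s-1)\sum\beta_{m}m^{-s}$. Hence Theorem \ref{thmmain} contains Theorem \ref{thmintro}.

\begin{proof}
The equality (\ref{eqindex}) follows from (\ref{eqmain}) for $\mf$ and $\psi^{p}\mf$. By Lemma \ref{lemartin}, we may assume that $\mf=\mf_{\Omega}$ with $n=|\Omega|\le|G|$. The right-hand side of (\ref{eqmain}) is additive for stratifications of $U$. By Lemma \ref{lemadd} and Corollary \ref{coradm}, we may thus assume that $U$ is affine and that $\mathcal{E}$ is free.

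We use the notation of Subsection \ref{ssperm}. By (\ref{eqswmin}) and Propositions \ref{propprod} and \ref{propaff}, the function $\sw_{\mf}$ is summable, and
\begin{equation}
\label{eqstepone}
c(U,\sw_{\mf})=2\sum_{i=1}^{n}c(Z_{i},\phi_{i})-n(n-1)\chi_{c}(U).
\end{equation}

Let $\BP$ be the bundle of lines in $\mathcal{E}$. It is the disjoint union of the $Z_{i}$, where $(u,x)\in Z_{i}$ corresponds to the line spanned by $b_{i}+\sum_{j<i}x_{j}b_{j}$. We also have $\BP=(V\times\BP(k^{\Omega}))/G$. Hence $\BP$ is the disjoint union of the varieties
\[
T_{S}=(V\times\Gm^{S}/\Gm)/G_{S},
\]
where $S$ runs through representatives of the $G$-orbits of non-empty subsets of $\Omega$, and $G_{S}$ is the stabilizer of $S$. For a line in $T_{S}(K)$ spanned by $y$, we put
\[
\theta_{S}(y)=\frac{\ord e_{|S|}(y)}{|S|}-v(y)=-\min_{1\le i\le|S|}\frac{1}{i|S|}\ord\frac{e_{i}(y)^{|S|}}{e_{|S|}(y)^{i}}.
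\]
This is an order function on $T_{S}$.

Choose a stratification of $\BP$ such that each stratum lies in some $Z_{i}\cap T_{S}$. On such a stratum, $|S|(\theta_{S}-\phi_{i})$ is the order of the invertible function $e_{|S|}(b_{i}+\sum_{j<i}x_{j}b_{j})$. By Lemma \ref{lemadd} and Proposition \ref{propprod}, we obtain
\begin{equation}
\label{eqsteptwo}
\sum_{i}c(Z_{i},\phi_{i})=\sum_{S}c(T_{S},\theta_{S}).
\end{equation}

We apply Proposition \ref{proptorus} to the $G_{S}$-torsor $V\to V/G_{S}$, the lattice $\Gamma=\BZ^{S}/\BZ(1,\ldots,1)$, and the function
\[
\Phi(\lambda)=\frac{1}{|S|}\sum_{\omega\in S}\lambda_{\omega}-\min_{\omega\in S}\lambda_{\omega},
\]
for which $\theta_{S}=\Phi\circ\trop$. For $\sigma\in G_{S}$, the lattice $\Gamma^{\sigma}$ has rank $1$ if and only if $S$ is the union of two cycles of $\sigma$. Let $n'$ and $n''$ be their lengths. Then $\Gamma^{\sigma}$ is generated by the characteristic function $\lambda$ of either cycle, and
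\[
\Phi(\lambda)+\Phi(-\lambda)=1,\qquad
\det(1-\sigma;\Gamma/\BZ\lambda)=\left.\frac{(1-z^{n'})(1-z^{n''})}{(1-z)^{2}}\right|_{z=1}=n'n''.
\]
Let $n_{1}(\sigma),n_{2}(\sigma),\ldots$ be the lengths of the cycles of $\sigma$ on $\Omega$. Summing over $S$, we obtain
\begin{equation}
\label{eqstepthree}
\sum_{S}c(T_{S},\theta_{S})=\frac{1}{|G|}\sum_{\sigma\in G}\tau(\sigma)\sum_{i<j}n_{i}(\sigma)n_{j}(\sigma).
\end{equation}

We have $\chi_{c}(U)=|G|^{-1}\sum_{\sigma}\tau(\sigma)$ and $n=\sum_{i}n_{i}(\sigma)$. The equalities (\ref{eqstepone}), (\ref{eqsteptwo}) and (\ref{eqstepthree}) therefore give
\[
c(U,\sw_{\mf})=-\frac{1}{|G|}\sum_{\sigma\in G_{p}}\tau(\sigma)\sum_{i}n_{i}(\sigma)(n_{i}(\sigma)-1).
\]
For $\sigma\in G_{p}$, each $n_{i}(\sigma)$ is a power of $p$, and $\rho(1)-\rho(\sigma^{p^{a}})$ is the sum of those $n_{i}(\sigma)$ that exceed $p^{a}$. Hence
\[
(p-1)\sum_{a\ge0}p^{a}(\rho(1)-\rho(\sigma^{p^{a}}))=\sum_{i}n_{i}(\sigma)(n_{i}(\sigma)-1).
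\]
Comparing with (\ref{eqdelta}), we obtain (\ref{eqmain}).
\end{proof}

\begin{rem}
Already in dimension $1$, the theorem says more than the Grothendieck--Ogg--Shafarevich formula, which involves only the arcs of contact order $1$. Let $M$ be a Galois representation of $k((u))$. It extends to a smooth sheaf on $\Gm$ that is tame at infinity (\cite{kz}). Assuming \R{n} for all $n$, the equality (\ref{eqmain}) shows that the regularized integral of $\sw(\gamma^{*}M)$ over all substitutions $u=\gamma(t)$ is $(1-p)\sum_{a}p^{a}\sw(\psi^{p^{a}}M)$.
\end{rem}

\subsection{Computation of characteristic cycle}

Let $X$ be a smooth projective variety, let $j\colon U\to X$ be a dense open immersion, and let $\mf$ be a smooth sheaf on $U$. Let $f\colon X\to\BP^{1}$ be a morphism. At an isolated characteristic point $x$ of $f$ with respect to $SS(j_{!}\mf)$, the Milnor formula (\cite[Theorem 5.9]{sa}) states that
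\begin{equation}
\label{eqmilnor}
(CC(j_{!}\mf),df)_{T^{*}X,x}=-\operatorname{dimtot}\phi_{x}(j_{!}\mf,f),
\end{equation}
where $\phi_{x}$ denotes the stalk of the vanishing cycles.

Fix an integer $N\geq 1$ prime to $p$. For $y\in\BA^{1}(k)$, let $\mathcal{H}_{y}$ be the sheaf of rank $1$ on $\BP^{1}-\{y\}$ defined by $z^{p}-z=(u-y)^{-N}$, where $u$ is the coordinate. We put $U_{y}=U-f^{-1}(y)$ and $\mf_{y}=\mf\otimes f^{*}\mathcal{H}_{y}$, and
\[
I(y)=\rk\mf\cdot\chi_{c}(U_{y})+\frac{c(U_{y},\sw_{\mf_{y}})-p\,c(U_{y},\sw_{\psi^{p}\mf_{y}})}{p-1}.
\]

\begin{cor}
\label{corcc}
Assume \R{n} for all $n$. Let $x$ be an isolated characteristic point of $f$ that is the only characteristic point in the fiber over $y=f(x)\in\BA^{1}(k)$. Let $y'\in\BA^{1}(k)$ be a point whose fiber contains no characteristic point. Then, for $N$ sufficiently large, we have
\begin{equation}
\label{eqcc}
(CC(j_{!}\mf),df)_{T^{*}X,x}=I(y')-I(y).
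\end{equation}
\end{cor}

\begin{proof}
Let $r$ be the generic rank of $\mathcal{G}=Rf_{*}j_{!}\mf$. For a closed point $w\in\BP^{1}$, put $a_{w}=r-\rk\mathcal{G}_{w}+\sw_{w}\mathcal{G}$. By proper base change, we have $a_{y'}=0$ and $a_{y}=\operatorname{dimtot}\phi_{x}(j_{!}\mf,f)$.

Suppose that $N$ exceeds the slopes at $y$ of the cohomology sheaves of $\mathcal{G}$. For $w\in\{y,y'\}$, the Swan conductor of $\mathcal{G}\otimes\mathcal{H}_{w}$ at $w$ is then $Nr$. By Theorem \ref{thmmain}, the projection formula and the Grothendieck--Ogg--Shafarevich formula, we have
\[
I(w)=\chi_{c}(\BP^{1}-\{w\},\mathcal{G}\otimes\mathcal{H}_{w})=\chi(\BP^{1},\mathcal{G})+a_{w}-(N+1)r.
\]
Thus $I(y')-I(y)=-a_{y}$, and the assertion follows from (\ref{eqmilnor}).
\end{proof}

\begin{rem}
\label{remcc}
Corollary \ref{corcc} gives every multiplicity of $CC(j_{!}\mf)$. Let $C$ be an irreducible component of $SS(j_{!}\mf)$. By \cite[Sections 2 and 3]{sy}, there is a Lefschetz pencil $f$, defined on the blow-up of $X$ along its axis, having an isolated characteristic point $x$ outside the exceptional divisor with the following properties: it is the only characteristic point in its fiber, and $C$ is the only component containing $df(x)$. The multiplicity of $C$ is then the right-hand side of (\ref{eqcc}), computed on the blow-up, divided by the positive integer $(C,df)_{T^{*}X,x}$.
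\end{rem}

\end{document}
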